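# The Wave Equations Which Follow from a Mechanical Lagrangian. A Classification of the Quantum Newton's Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouda derived the one-dimensional stationary Schrödinger equation from a Lagrangian $T-V$ for a single trajectory. He showed that $T$ is unique among the power series in $x,\dot x,\ddot x,\dddot x$ which give a fourth order law of motion. We allow $T$ to be any smooth function of any finite number of derivatives, and we consider all elliptic wave equations $K(\hat p)\psi+V\psi=E\psi$ of order $n$ with $s$ components. In one dimension, dispersionless equations apart, we prove that a Lagrangian exists in exactly three cases: the Schrödinger equation, the two-component Dirac equation and the scalar equation with cubic dispersion. In each case it is unique up to a choice of branch, and Bohm's law follows without being assumed. The Dirac Lagrangian is obtained in closed form and has Bouda's as its non-relativistic limit. The cubic one gives a sixth order law. In two or more dimensions, no Lagrangian of finite order reproduces the phases of generic stationary states, whatever the guidance law.

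## 1 Introduction

For a spinless particle of mass $\mu$ and energy $E$ on a line, the reduced action $S_0$ obeys the quantum stationary Hamilton-Jacobi equation (QSHJE)

$$
\frac{S_0'^2}{2\mu}+V-E=\frac{\hbar^2}{4\mu}\left[\frac32\frac{S_0''^2}{S_0'^2}-\frac{S_0'''}{S_0'}\right]. \tag{1}
$$

This equation says that $|S_0'|^{-1/2}e^{iS_0/\hbar}$ solves the Schrödinger equation. In Ref. [1], Bouda obtained it from the Lagrangian $L=T-V(x)$ with

$$
T=\frac12\mu\dot x^2+\frac{\hbar^2}{4\mu}\left[\frac52\frac{\ddot x^2}{\dot x^4}-\frac{\dddot x}{\dot x^3}\right], \tag{2}
$$

and deduced Bohm's relation $S_0'=\mu\dot x$ [2]. His proof of uniqueness assumes that $T$ contains no derivative beyond the third, is linear in $\dddot x$, has a power series expansion, and involves no dimensional constants other than $\mu$ and $\hbar$. He left the extension to three dimensions open.

Expression (2) was found again by Poirier [3]. Schiff and Poirier [4] gave it a Hamiltonian form and presented it as the simplest nontrivial member of a broad class of kinetic terms. In several dimensions, the exact formulations of Holland [5] and of Ref. [4] require a continuum of trajectories, and the single-trajectory scheme described in [4] is approximate. Bouda and Gharbi [6] abandoned the law of [1] after testing it on the two-dimensional hydrogen atom. They asked instead how the relation $\dot{\mathbf x}\cdot\nabla S_0=2(E-V)$ could be completed into a law of motion. Yasuda [7] proposed a fourth order law in three dimensions, but it contains a force which depends on the chosen solution of the QSHJE. For the Dirac equation, the construction of [8] again uses a continuum of trajectories, and that of [9] rests on a different law of motion.

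These works do not decide whether (2) remains unique at higher orders, which other wave equations have such a Lagrangian, or whether one exists in space. We answer these questions for the equations

$$
K(-i\hbar\nabla)\psi+V\psi=E\psi ,\qquad \psi(x)\in\mathbb C^s,\quad x\in\mathbb R^d. \tag{3}
$$

Here $V$ is a smooth real scalar potential, and $K$ is a polynomial of degree $n\ge1$ whose coefficients are constant Hermitian matrices. We assume that $K$ is elliptic: its part of degree $n$ is invertible at every real nonzero momentum.

In Section 2, we formulate the problem at arbitrary order. In Section 3, we show that in one dimension $(n,s)$ must be $(2,1)$, $(1,2)$ or $(3,1)$. The three Lagrangians are constructed in Section 4, and their uniqueness is proved in Section 5. Section 6 treats higher dimensions. We put $\hbar=1$ except in the final formulas.

## 2 The Mechanical Lagrangians of Arbitrary Order

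Until Section 6, we take $d=1$. A *kinetic term* is a smooth function $T(x,\dot x,\dots,x^{(N)})$, independent of $V$, defined on a connected open set where $\dot x\neq0$. A *motion* is a curve whose derivatives stay in this set. As in [1], the energy $E$ is the value of the Ostrogradsky Hamiltonian of $L=T-V$, and $dS_0=(L+E)\,dt$.

Let us take $x$ as the independent variable and put $\tau=dt/dx=1/\dot x$. A *local function* is a smooth function of $x$ and of finitely many of $\tau,\tau',\tau'',\dots$, the derivatives beyond those entering $T$ being unrestricted. We denote the total $x$-derivative by $D$ and define

$$
F=\tau T,\qquad W=-\sum_k(-D)^k\frac{\partial F}{\partial\tau^{(k)}} . \tag{4}
$$

The action is $\int(F-V\tau)\,dx$. For a variation $\delta t(x)$ whose derivative has compact support, we have

$$
\delta\!\int L\,dt=-\int(W+V)\,\delta t'\,dx . \tag{5}
$$

The extremals are therefore the motions along which $W+V$ is constant. To identify the constant, let $\delta t$ pass from $0$ at the initial point to $1$ at the final one. This delays the arrival without changing the end values of $x,\dot x,\dots$, so the action varies by $-E$. Hence an extremal of energy $E$ is characterized by the first of the relations

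$$
W=E-V(x),\qquad \frac{dS_0}{dx}=F+\tau W . \tag{6}
$$

In particular, every motion is an extremal for a suitable $V$. A relation between local functions which holds on all extremals, for all potentials, is thus an identity.

We turn to the wave equation. Write $K(p)=\sum_{m=0}^nK_mp^m$ and $\hat p=-i\,d/dx$, so that (3) reads $K(\hat p)\psi=W\psi$ with $W=E-V$. **We exclude the case $n=1$, $[K_0,K_1]=0$**, which contains $n=s=1$. In that case (3) splits into dispersionless equations, and $\psi^\dagger\psi$ is constant in every potential.

The form

$$
J(\phi,\psi)=\sum_{m=1}^n\sum_{l=0}^{m-1}(\hat p^{\,l}\phi)^\dagger K_m\,\hat p^{\,m-1-l}\psi \tag{7}
$$

satisfies, by telescoping,

$$
J(\phi,\psi)'=i\left[\phi^\dagger K(\hat p)\psi-(K(\hat p)\phi)^\dagger\psi\right]. \tag{8}
$$

The current $j=J(\psi,\psi)$ of a solution is therefore constant. When $j$ and the first component $\psi_1$ do not vanish, we put

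$$
r=\frac{\psi^\dagger\psi}{j},\qquad p=(\arg\psi_1)' . \tag{9}
$$

Bohm's law $\dot x=j/\psi^\dagger\psi$ is the equality $\tau=r$.

Let $\mathcal P$ be the manifold of Cauchy data $(\psi,\psi',\dots,\psi^{(n-1)})$ with $j\ne0$ and $\psi_1\neq0$, taken up to a complex factor. Its real dimension is $2ns-2>0$. On $\mathcal P$, the wave equation takes the form

$$
z'=f(z)+Wg(z), \tag{10}
$$

where $f$ and $g$ are vector fields. Put $\nu=n$ for even $n$ and $\nu=n+1$ for odd $n$. We show in Appendix I that every solution satisfies

$$
r^{(k)}=r_k(z)\quad(0\le k<\nu),\qquad r^{(\nu)}=a(z)+b(z)W . \tag{11}
$$

Here $r_k$, $a$ and $b$ are Hermitian forms in the Cauchy data divided by $j$, and $b$ is not identically zero. In control theory, $\nu$ is called the relative degree [10]. Since $b\not\equiv0$, the function $r_0$ is not constant. Both $b$ and $dr_0$ are thus nonzero on a dense open subset of $\mathcal P$.

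We call $T-V$ a **mechanical Lagrangian** for (3) if there is a local function $Z$, with values in $\mathcal P$, such that:

- **(M1)** along every extremal, in every potential, $Z$ gives the Cauchy data of a solution $\psi$ of (3) with the same $V$ and $E$;
- **(M2)** the reduced action is the phase of this solution, that is, $dS_0/dx=p$;
- **(M3)** at some position $x$, the values of $Z$ cover an open subset of $\mathcal P$.

The last condition rules out Lagrangians which describe only exceptional states. No relation between the velocity and the wave function is assumed. For the Schrödinger equation, we will see in Section 5 that these conditions follow from the requirement of [1], except for kinetic terms which give no dynamics.

One may instead postulate Bohm's law, and ask nothing about the phase or about recovering $\psi$ from the motion. We call $T-V$ a **Bohmian Lagrangian** if the trajectories $\tau=r$ of the solutions of (3) are extremals of energy $E$, whenever the data $(x,z,W,W',\dots,W^{(l)})$ lie in some fixed nonempty open set.

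## 3 Toward the Admissible Wave Equations

We first need a form of the known relation between phase variations and dwell times [11]. Suppose that two local functions $Z$ and $W$ satisfy (10) along every motion. Then $r$ and $p$ are local functions too.

Let $\delta\tau$ have compact support, and normalize the varied solution so that it is unchanged on the left of this support. Relation (8) gives
$$J(\psi,\delta\psi)'=i\,\psi^\dagger\psi\,\delta W .$$
On the right of the support, $Z$ is unchanged, so $\psi$ is only multiplied by a constant. This constant has modulus one because $j\ne0$ is conserved. There we have $\delta\psi=i\psi\,\delta\!\int p\,dx$. Integrating and dividing by $ij$, we obtain

$$
\delta\!\int p\,dx=\int r\,\delta W\,dx . \tag{12}
$$

Now consider a mechanical Lagrangian. By (M2) and (6), $p=F+\tau W$. Since $\delta\int F\,dx=-\int W\delta\tau\,dx$, the left side of (12) also equals $\int\tau\,\delta W\,dx$. Write
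$$
\delta W=\Lambda\,\delta\tau,\qquad \Lambda=\sum_k\frac{\partial W}{\partial\tau^{(k)}}D^k .
$$
The operator $\Lambda$ is the second variation of $-\int F\,dx$, so it is formally self-adjoint (Helmholtz's condition [12]). As $\delta\tau$ is arbitrary, we get the identity

$$
\Lambda h=0,\qquad h=r-\tau . \tag{13}
$$

We exploit it by counting derivatives. A local function has *order* $k$ on an open set if its derivative with respect to $\tau^{(k)}$ vanishes nowhere there, while those with respect to the higher variables vanish identically. A function of $x$ alone has order $-1$. Every open set contains a smaller one on which a given local function has a definite order.

Let $G$ be the open set where $Z$, at fixed $x$, has rank $2ns-2$. It is nonempty by (M3) and Sard's theorem. Call a point of $G$ *regular* if, in its neighborhood, $Z$, $W$, $r$ and $h$ have definite orders, and $b$ and $dr_0$ do not vanish at $Z$. Since $Z$ is an open map on $G$, the regular points are dense in $G$. We work near one of them.

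First, $Z$ has some order $l\ge0$, so $DZ$ has order $l+1$. By (10), the order $w$ of $W$ satisfies $w\geq l+1$.

Second, if $h$ had order $k\ge1$, the coefficient of $\tau^{(w+k)}$ in (13) would be
$$\frac{\partial W}{\partial\tau^{(w)}}\,\frac{\partial h}{\partial\tau^{(k)}}\ne0 .$$
Thus $h$, and hence $r$, has order at most zero. But $r=r_0(Z)$ is not a function of $x$ alone, because $dr_0\ne0$ and $Z$ has maximal rank. Therefore

$$
r=r(x,\tau),\qquad \partial r/\partial\tau\ne0 . \tag{14}
$$

Third, (14) shows that $D^\nu r$ has order $\nu$. By (11) it equals $a(Z)+b(Z)W$, which has order $w$. Hence $w=\nu$ and $l<\nu$.

At fixed $x$, the map $Z$ therefore depends on at most $\nu$ variables. Its rank cannot exceed this number, so

$$
2ns-2\le\nu . \tag{15}
$$

This means $n(2s-1)\le2$ for even $n$, and $n(2s-1)\le3$ for odd $n$. As $n=s=1$ is excluded, we are left with

$$
(n,s)=(2,1),\quad(1,2),\quad(3,1), \tag{16}
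$$

and in each case (15) is an equality. In Appendix II, we prove that the existence of a Bohmian Lagrangian also forces (16).

## 4 The Three Quantum Laws of Motion

A *branch* is a part of $\mathcal P$ on which $r_0$ and $b$ have given nonzero signs. We will check in each of the cases (16) that $(r_0,\dots,r_{\nu-1})$ are coordinates on every branch. Any function $r(x)$ whose derivatives lie in their range then defines a curve $z(x)$. By (11), this curve solves (10) with

$$
W=\Phi[r]\equiv\frac{r^{(\nu)}-a}{b}. \tag{17}
$$

Let us put $\tau=r$ and define

$$
T=p\,\dot x-\Phi,\qquad\text{that is,}\qquad F=p-r\Phi . \tag{18}
$$

Relation (12) gives $\delta\int F\,dx=-\int\Phi\,\delta r\,dx$. The function $W$ defined by (4) is therefore $\Phi$, and (6) shows that (M1)–(M3) hold. The Lagrangian is also Bohmian by construction. Its law of motion, $D\Phi+V'=0$, has order $\nu+2$ in $x(t)$.

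It is enough to carry out the calculation for normal forms of $K$. Replacing $K(p)$ by $K(p-p_0)+e_0$ adds $p_0\dot x-e_0$ to $T$. A constant unitary change of basis changes $\arg\psi_1$ by a function of $z$, and adds the time derivative of this function to $T$.

**The Schrödinger equation.** For $K=p^2/2\mu$, we have $j=|\psi|^2p/\mu$, and so

$$
\frac{\psi'}{\psi}=\frac{r'}{2r}+\frac{i\mu}{r},\qquad
\Phi=\frac{\mu}{2r^2}-\frac1{2\mu}\left(\frac{r''}{2r}-\frac{r'^2}{4r^2}\right),\qquad b=-4\mu r . \tag{19}
$$

Thus $(r,r')$ are coordinates. With $r=1/\dot x$, $r'=-\ddot x/\dot x^3$ and $r''=3\ddot x^2/\dot x^5-\dddot x/\dot x^4$, relation (18) gives (2).

**The Dirac equation.** For $(n,s)=(1,2)$, the eigenvalues $c_{1}=u+c$ and $c_2=u-c$ of $K_1$ are nonzero, and they are distinct because $[K_0,K_1]\neq0$. The above transformations lead to

$$
K=up+cp\,\sigma_3+\Delta\,\sigma_1,\qquad c>0,\quad\Delta>0, \tag{20}
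$$

where $\sigma_1,\sigma_3$ are Pauli matrices. The usual Dirac equation has $u=0$ and $\Delta=\mu c^2$. With $\psi_m=A_me^{i\varphi_m}$ and $\theta=\varphi_1-\varphi_2$, Eq. (3) becomes

$$
c_2(A_2^2)'=-c_1(A_1^2)'=2\Delta A_1A_2\sin\theta,\qquad
c_mA_m^2\varphi_m'=WA_m^2-\Delta A_1A_2\cos\theta . \tag{21}
$$

The angle $\theta$ is the one-dimensional analogue of Takabayasi's angle [13]. Put $\beta=(A_1^2-A_2^2)/(A_1^2+A_2^2)$ and $\kappa=1/c_1-1/c_2$. From $j=c_1A_1^2+c_2A_2^2$ and (21), we find

$$
\frac1r=u+c\beta,\qquad r'=-\Delta\kappa\,r\sqrt{1-\beta^2}\,\sin\theta,\qquad b=-\Delta\kappa^2r\sqrt{1-\beta^2}\,\cos\theta . \tag{22}
$$

On each branch, $(r,r')$ determine $(\beta,\theta)$ smoothly, so they are coordinates. A related use of the density as the only variable, for a single bound level, appears in density functional theory [14].

Adding the two phase equations in (21), and then using the first equation, we get
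$$
j(\varphi_1'-rW)=c_2A_2^2\theta'-2\Delta A_1A_2\cos\theta=(c_2A_2^2\theta)'-2\Delta A_1A_2(\cos\theta+\theta\sin\theta).
$$
The kinetic term (18) is therefore

$$
T=-\Delta\sqrt{1-\beta^2}\,(\cos\theta+\theta\sin\theta)+\hbar\frac{d}{dt}\left[\frac{(u-c)(1-\beta)\,\theta}{2\dot x}\right], \tag{23}
$$

where

$$
\beta=\frac{\dot x-u}{c},\qquad \sin\theta=\frac{\hbar\,(c^2-u^2)\,\ddot x}{2c\Delta\,\dot x^2\sqrt{1-\beta^2}} . \tag{24}
$$

It is defined for $\dot x\ne0$, $|\beta|<1$ and $|\sin\theta|<1$. For each direction of motion, the two branches correspond to the two signs of $\cos\theta$.

For the usual Dirac equation, the difference $\varphi_1'-\varphi_2'$ in (21) gives the first integral of the fourth order law:

$$
E=\frac{\mu c^2\cos\theta}{\sqrt{1-\dot x^2/c^2}}+\frac{\hbar c\,\dot\theta}{2\dot x}+V(x). \tag{25}
$$

Take $|\theta|<\pi/2$. When $\hbar\to0$, (23) tends to $-\mu c^2\sqrt{1-\dot x^2/c^2}$. When $c\to\infty$, we have $c\theta\to\hbar\ddot x/(2\mu\dot x^2)$, so that
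$$
T+\mu c^2\to\frac12\mu\dot x^2-\frac{\hbar^2\ddot x^2}{8\mu\dot x^4}-\frac{\hbar^2}{4\mu}\frac{d}{dt}\left(\frac{\ddot x}{\dot x^3}\right).
$$
This is exactly (2).

As an example, take $V=0$ and $E=(\mu^2c^4+\hbar^2k^2c^2)^{1/2}$ with $k>0$. The real unit spinors of the two plane waves $e^{\pm ikx}$ have scalar product $\mu c^2/E$. Superposing them with moduli $\cosh(\chi/2)$ and $\sinh(\chi/2)$, and integrating $dt=r\,dx$, we obtain

$$
\frac{\hbar kc^2}{E}(t-t_0)=x\cosh\chi+\frac{\mu c^2\sinh\chi}{2kE}\,\sin(2kx+\phi). \tag{26}
$$

The four integration constants are $E,t_0,\chi,\phi$. The classical motion corresponds to $\chi=0$.

**The cubic equation.** For $(n,s)=(3,1)$, the normal form is $K=\gamma p^3/3+up$. The current is
$$j=\frac\gamma3\left(|\psi'|^2-2\,\mathrm{Re}\,\bar\psi\psi''\right)+u|\psi|^2 .$$
Substituting $\psi'/\psi=r'/2r+ip$, we find

$$
p^2=\frac1\gamma\left(\frac1r-u\right)+\frac{r''}{3r}-\frac{r'^2}{4r^2}. \tag{27}
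$$

Appendix I gives $b=-18rp/\gamma$, so $p$ has a fixed sign on a branch. Relation (27) and its derivative then determine $\psi'/\psi$ and $\psi''/\psi$ smoothly from $(r,r',r'',r''')$, which are therefore coordinates.

The real part of $K(\hat p)\psi/\psi$ is

$$
\Phi=\frac\gamma3p^3+up-\frac\gamma3\left[p''+\frac{3r'}{2r}p'+3p\left(\frac{r''}{2r}-\frac{r'^2}{4r^2}\right)\right]. \tag{28}
$$

The bracket, multiplied by $r$, equals $(rp'+\tfrac12r'p)'+p\,(r''-\tfrac34r'^2/r)$. Eliminating the last factor by (27), we obtain
$$F=\tfrac23\gamma rp^3+\tfrac\gamma3\left(rp'+\tfrac12r'p\right)' .$$
In terms of time derivatives, this reads

$$
T=\frac23\gamma p^3+\frac{\gamma\hbar^2}{3}\frac{d}{dt}\left(\frac{\dot p}{\dot x^2}-\frac{p\,\ddot x}{2\dot x^3}\right),\qquad
p=\pm\left[\frac{\dot x-u}{\gamma}+\hbar^2\left(\frac{3\ddot x^2}{4\dot x^4}-\frac{\dddot x}{3\dot x^3}\right)\right]^{1/2}. \tag{29}
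$$

It is defined where the radicand is positive, and its law of motion is of sixth order.

## 5 The Uniqueness of the Lagrangian

Consider again an arbitrary mechanical Lagrangian, near a regular point. By (11), $W=\Phi[r]$. By (14), we may use $x,r,r',\dots$ as independent variables.

Let $\Lambda_*$ be the linearization of $\Phi$ with respect to $r$, and let $\lambda=\partial r/\partial\tau$. Then $\Lambda=\Lambda_*\circ\lambda$. Both $\Lambda$ and $\Lambda_*$ are self-adjoint, the latter because $\Phi$ is a variational derivative by Section 4. Hence $\Lambda_*\circ\lambda=\lambda\Lambda_*$. Comparing the coefficients of $D^{\nu-1}$, we get $\nu(D\lambda)/b=0$, so $\lambda$ is a nonzero constant.

It follows that $h=\alpha r+\eta(x)$ with $\alpha$ constant. Relation (13) becomes $\Lambda_*h=0$, which says that $\Phi$ is invariant under the variation

$$
\delta r^{(k)}=\alpha r^{(k)}+\eta^{(k)}(x). \tag{30}
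$$

We check in Appendix III that this requires $\alpha=\eta=0$. Thus $r=\tau$ near every regular point, and by continuity on all of $G$.

It remains to pass from $G$ to the whole domain. On $G$, we have $r_k(Z)=\tau^{(k)}$ for $k<\nu$. These equalities and their first derivatives persist on the closure of $G$, where they force $Z$ to have rank $\nu=2ns-2$. So $G$ is closed as well as open, and it is the whole connected domain.

By density of the regular points, $Z$ is everywhere independent of $\tau^{(\nu)}$. Differentiating $\tau^{(\nu)}=a(Z)+b(Z)W$ with respect to $\tau^{(\nu)}$ then shows that $b(Z)$ never vanishes. Hence $Z$ stays in one branch, and $Z$, $W$ and $p$ are those of Section 4. Finally, (M2) and (6) give (18). We have proved the following result.

**Theorem 1.** *Let $d=1$, the case $n=1$, $[K_0,K_1]=0$ being excluded. The following properties of (3) are equivalent:*

1. *it has a mechanical Lagrangian;*
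2. *it has a Bohmian Lagrangian;*
3. *$(n,s)$ is $(2,1)$, $(1,2)$ or $(3,1)$.*

*The kinetic term of any mechanical Lagrangian is a restriction of (18) for one branch, and its extremals obey $\dot x=j/\psi^\dagger\psi$. For the three normal forms, it is given by (2), (23) and (29).*

Once the basis is fixed, not even a total derivative can be added. The list leaves out the Schrödinger equation with its $p^4$ relativistic correction. It also leaves out the Pauli and four-component Dirac equations with unrestricted spin states.

Let us return to the problem of [1]. Suppose only that, in every potential, the reduced action of every extremal satisfies (1), and in particular $S_0'\ne0$. Then $p=F+\tau W$ is a local function, and $\psi=|p|^{-1/2}e^{iS_0}$ satisfies (M1) and (M2), with $Z$ given by $\psi'/\psi=ip-Dp/2p$.

If $p$ has order $k\ge0$ on some open set, then $(p,Dp)$ has rank two in $(\tau^{(k)},\tau^{(k+1)})$, and (M3) holds. Otherwise $p$ is locally a function of $x$ alone, and so is $W$ by (1). This gives:

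**Corollary.** *A smooth kinetic term of any finite order which leads to the QSHJE for every potential is equal to (2), unless it is locally of the form $p(x)\dot x-W(x)$. In the latter case its Euler-Lagrange equation contains no time derivative.*

## 6 The Higher-Dimensional Case

Let $d\ge2$. Any extension of (M2) and (M3) must provide, for an open set of potentials and states, extremals along which

$$
\frac{d}{dt}\arg\psi_1(x(t))=L+E . \tag{31}
$$

We show that this condition alone is already too strong.

Fix $E$ and take any point as the origin. Let $\mathcal V_k$ be the space of real polynomials of degree at most $k$. Let $\mathcal C_k$ be the space of Cauchy data on $x_d=0$ which are polynomials of degree at most $k$. For analytic $V$, each element of $\mathcal C_k$ defines a solution near the origin, by the Cauchy-Kovalevskaya theorem.

By (3), the derivatives of any smooth solution at the origin, up to order $k$, are polynomial functions of those of $V$ and of its Cauchy data up to order $k$. These spaces therefore account for all Taylor expansions to that order.

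Consider a curve with $x(0)=0$ and $\dot x(0)\ne0$. We need two facts.

**(A)** *For fixed analytic $V$, the linear map which sends an element of $\mathcal C_k$ to the derivatives of orders $0,\dots,k$ of $\psi_1(x(t))$ at $t=0$ is onto.*

Indeed, replace the curve by its Taylor polynomial of degree $k$, and choose analytic coordinates $y$ in which it is the first axis, with $y_1=t$. Since $d\ge2$, it lies in the hypersurface $y_d=0$, which is noncharacteristic by ellipticity. There is thus a local solution for which $\psi_1(x(t))$ is any prescribed polynomial. Truncating its Cauchy data on $x_d=0$ at degree $k$ does not change the derivatives in question.

**(B)** *The linear map which sends $V\in\mathcal V_k$ to the derivatives of orders $0,\dots,k-1$ of $\nabla V(x(t))$ at $t=0$ is onto.*

Indeed, in the coordinates $y$, the differential of a function can be prescribed freely along the first axis. One then truncates this function at degree $k$ in $x$.

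We also use the usual transversality count. Suppose that $m$ smooth equations involve fewer than $m$ unknowns, together with some parameters, and have rank $m$ with respect to the parameters. Their solutions then form a manifold of lower dimension than the parameter space. Its projection has measure zero, so for almost all parameters there is no solution.

Now let $T$ have order $N\ge1$. We discard the data with $\psi_1(0)=0$, which form a null set. Take the $d$ Euler-Lagrange equations and (31), with their first $k-1$ time derivatives, at $t=0$. These are $(d+1)k$ equations for the $d(2N+k-1)$ unknowns $\dot x(0),\dots,x^{(2N+k-1)}(0)$.

The Euler-Lagrange equations do not involve the Cauchy data, and by (B) they have rank $dk$ with respect to $V$. By (A), the remaining equations have rank $k$ with respect to the Cauchy data. The total rank is therefore $(d+1)k$, which exceeds the number of unknowns when $k\geq 2dN$.

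A similar count applies in a fixed potential, even with hidden variables. Consider a smooth vector field on a finite-dimensional manifold $\mathcal M$, a smooth position map $q:\mathcal M\to\mathbb R^d$, and a smooth function $\ell$ on $\mathcal M$ which replaces the right side of (31). To each initial point with $\dot q\ne0$, attach the curve $q(t)-q(0)$. Condition (31) and its derivatives give $k$ equations, of rank $k$ with respect to the Cauchy data, for $\dim\mathcal M$ unknowns. We obtain:

**Theorem 2.** *Let $d\ge2$.*

*(a) Let $T$ be any smooth function of $x,\dot x,\dots,x^{(N)}$, and let $k\ge2dN$. For almost every element of $\mathcal V_k\times\mathcal C_k$, no extremal of $T-V$ which passes through the origin with nonzero velocity satisfies (31).*

*(b) Let $V$ be any analytic potential, let a dynamical system $(\mathcal M,q,\ell)$ be given as above, and let $k>\dim\mathcal M$. For almost every element of $\mathcal C_k$, no orbit which passes through the origin with nonzero velocity satisfies $d\arg\psi_1=\ell\,dt$.*

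For the Schrödinger equation, the choice $\ell=\mu|\dot q|^2$ covers Bohm's law. The choice $\ell=2(E-V)$ shows that the relation of [6] cannot be completed, for generic states, by a finite-dimensional dynamics independent of the state.

The obstruction also occurs for bounded global solutions. Take the free Schrödinger equation with $E>0$. A polynomial which vanishes on the sphere $|p|^2=2\mu E$ is divisible by $|p|^2-2\mu E$. A linear condition on Taylor coefficients which holds for all plane waves of energy $E$ therefore holds for all solutions. Thus finitely many plane waves span all the Taylor expansions of order $k$ at the origin, and by translation at every point. The count in (b), applied to the curves $q(t)$ themselves, shows that almost no superposition of these waves satisfies $d\arg\psi=\ell\,dt$ on any arc of an orbit with $\dot q\neq0$.

## 7 Conclusion

The argument compares two expressions for the variation of the phase. The wave equation gives $\int r\,\delta W\,dx$, and the action principle gives $\int\tau\,\delta W\,dx$. Their equality ties the velocity to $j/\psi^\dagger\psi$. The trajectory then reveals only $\nu$ functions of the state before the potential enters its derivatives, whereas the state has $2ns-2$ real components. These numbers agree in three cases. In higher dimensions, the phase along a curve is not constrained at any finite order, and no finite mechanical state suffices.

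The one-dimensional classification rests on the following hypotheses:

- the wave equation is of the form (3) and is not dispersionless;
- the Lagrangian is $T-V$, with $T$ smooth, of finite order and independent of $V$;
- the extremals reproduce an open set of current-carrying states, in either of the two senses of Section 2.

Under these hypotheses, the only laws are those derived from (2), (23) and (29), up to the elementary transformations of Section 4. The last two hold on arcs where $b\ne0$; at a zero of $b$ the Lagrangian description breaks down, although (10) remains regular. For the Schrödinger equation, the third order of $T$, its linearity in $\dddot x$, its expansion in powers and the fourth order of the law were assumed in [1]. Here they are all consequences of the QSHJE.

## Appendix I

We prove (11). Put $\rho=\psi^\dagger\psi$. Since $j$ is constant, it is enough to differentiate $\rho$. The wave equation reads
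$$
\psi^{(n)}=i^nWK_n^{-1}\psi+\text{terms linear in the Cauchy data and independent of }W .
$$
For $k<n$, $\rho^{(k)}$ is a Hermitian form in the Cauchy data. The coefficient of $W$ in $\rho^{(n)}$ is $2\,\mathrm{Re}(i^n\psi^\dagger K_n^{-1}\psi)$. For even $n$, this is a nonzero form, equal to $jb$. For odd $n$ it vanishes, and we must differentiate once more.

For odd $n\ge3$, the terms of $\rho^{(n)}$ containing $\psi^{(n-1)}$ are $2n\,\mathrm{Re}(\psi'^\dagger\psi^{(n-1)})$ and a term bilinear in $\psi$ and $\psi^{(n-1)}$. Hence
$$
jb=2n\,\mathrm{Re}\left(i^n\psi'^\dagger K_n^{-1}\psi\right)+\text{a form in }\psi\text{ alone},
$$
which is not zero. The last form is absent when $K_{n-1}=0$. For the cubic normal form, this gives $b=-18rp/\gamma$.

For $n=1$, we find
$$
\rho'=\psi^\dagger B\psi,\qquad jb=\psi^\dagger C\psi,\qquad B=i[K_0,K_1^{-1}],\qquad C=i[B,K_1^{-1}].
$$
In a basis where $K_1=\mathrm{diag}(c_m)$, we have $C_{lm}=-(K_0)_{lm}(1/c_l-1/c_m)^2$. Thus $C\ne0$ exactly when $[K_0,K_1]\ne0$.

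## Appendix II

Suppose that (3) has a Bohmian Lagrangian. Where $b\neq0$, relation (11) allows us to use $(x,z,r^{(\nu)},r^{(\nu+1)},\dots)$ as independent variables in place of $(x,z,W,W',\dots)$. By (6), on an open set, $(r^{(\nu)}-a)/b$ is a smooth function of
$$x,\ r_0(z),\dots,r_{\nu-1}(z),\ r^{(\nu)},\ r^{(\nu+1)},\dots$$
Fix $x$ and the higher derivatives, and take two values of $r^{(\nu)}$. We see that $a$ and $b$ are smooth functions of $r_0,\dots,r_{\nu-1}$ on an open subset of $\mathcal P$.

Let $\rho_k$ be the Hermitian form which gives $\rho^{(k)}$ when $W=0$. By (11) and induction, every $\rho_k/j$ is a smooth function of $r_0,\dots,r_{\nu-1}$ on that subset. Therefore

$$
\operatorname{rank}\{dj,\ d(jb),\ d\rho_0,\ d\rho_1,\dots\}\le\nu+1 \tag{32}
$$

on an open set of Cauchy data. The minors are polynomials, so (32) holds for all data. We show that it fails outside the list (16).

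**The case $n\ge2$.** The rescaling $\psi(x)=\phi(\omega x)$ replaces $K(p)$ by $\omega^{-n}K(\omega p)$. It changes the Cauchy data linearly and multiplies $j$ and each $\rho_k$ by a nonzero constant. The bound on the rank of $\{dj,d\rho_0,d\rho_1,\dots\}$ is preserved, and it passes to the limit $\omega\to\infty$. We may thus take $K=K_np^n$, with $K_n=\mathrm{diag}(\kappa_m)$. The solutions for $W=0$ are then all the vector polynomials of degree less than $n$.

Every positive polynomial of degree $2n-2$ is $|\phi|^2$ for a polynomial $\phi$ of degree $n-1$, obtained by choosing one root in each conjugate pair. Hence $(\rho_0,\dots,\rho_{2n-2})$ covers an open set. By Sard's theorem and (32), $2n-1\le\nu+1$, which gives $n\le3$.

Suppose now that $n$ is $2$ or $3$ and that $s\ge2$. Let $j_0$ be the current of the scalar operator $\hat p^{\,n}$. The polynomial $(1+x^2)^{n-1}$ has two factorizations $|\phi|^2$ with different currents:

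- for $n=2$, $\phi=x\pm i$ gives $j_0=\mp2$;
- for $n=3$, $\phi=(x+i)^2$ gives $j_0=8$, and $\phi=x^2+1$ gives $j_0=-4$.

Among them, we can choose $\phi_1$ and $\phi_2$ so that $\kappa_1j_0(\phi_1)\ne\kappa_2j_0(\phi_2)$. By continuity of the roots, every nearby polynomial $\rho$ has factorizations close to these. The solution $(\phi_1\cos\xi,\phi_2\sin\xi,0,\dots,0)$ has density $\rho$ for all $\xi$, while its current runs over an interval. Thus $(j,\rho_0,\dots,\rho_{2n-2})$ covers an open set. This requires $2n\le\nu+1$, which is false for $n=2$ and $n=3$.

**The case $n=1$, $s\ge3$.** Take a basis $e_m$ in which $K_1$ is diagonal, $B_{21}\neq0$ and $c_1\ne c_2$. Exchanging the first two indices if necessary, we may also assume $c_3\ne c_1$. The gradients of $\rho_0$, $j$, $\rho_1$ and $jb$ are twice the vectors $\psi$, $K_1\psi$, $B\psi$ and $C\psi$.

At $\psi=e_1+\epsilon e_3$, with $\epsilon$ real, small and nonzero, the first two vectors span $\mathbb Re_1+\mathbb Re_3$. The second components of the last two are
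$$B_{21}+O(\epsilon)\qquad\text{and}\qquad i(1/c_1-1/c_2)B_{21}+O(\epsilon),$$
which are independent over $\mathbb R$. The rank is at least $4$, whereas $\nu+1=3$. This contradicts (32).

## Appendix III

Suppose that $\Phi=(r^{(\nu)}-a)/b$ is invariant under (30), on an open set of the variables $x,r,\dots,r^{(\nu)}$. The coefficient of $r^{(\nu)}$ in $\delta\Phi$ gives $\delta b=\alpha b$.

For the Schrödinger equation, $b=-4\mu r$, so $\eta=0$. Then (19) gives $\delta\Phi=-\alpha\mu/r^2$, so $\alpha=0$.

For the Dirac equation, (22) shows that $b^2$ is a constant multiple of
$$Q=r^2-\frac{(1-ur)^2}{c^2}-\frac{r'^2}{\Delta^2\kappa^2}.$$
The condition $\delta Q=2\alpha Q$ reads
$$
\eta r+\frac{(1-ur)(\alpha+u\eta)}{c^2}-\frac{\eta'r'}{\Delta^2\kappa^2}=0 .
$$
The term independent of $r$ and $r'$ gives $\alpha+u\eta=0$. The coefficient of $r$ then gives $\eta=0$, and so $\alpha=0$.

For the cubic equation, (27) shows that $b^2$ is a constant multiple of
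$$Q=\frac{r-ur^2}{\gamma}+\frac{rr''}{3}-\frac{r'^2}{4}.$$
The same condition reads
$$
\frac{\eta(1-2ur)-\alpha r}{\gamma}+\frac{\eta r''+\eta''r}{3}-\frac{\eta'r'}{2}=0 .
$$
The coefficient of $r''$ gives $\eta=0$, and then $\alpha=0$.
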